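# A short proof of the quantum Jordan theorem and of Meunier's theorem on 𝓕-cographs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meunier determined the quantum automorphism groups of trees, forests, cographs and 𝓕-cographs, and proved that tractability and superrigidity hold for, or pass to, these classes. We give a short, self-contained proof. Let $d$ be the distance and $e$ the eccentricity in a tree. The matrix $e(x)+e(y)-d(x,y)$ has the same quantum isomorphisms as the tree, and it is ultrametric. One splitting lemma for matrices therefore treats trees, disjoint unions and joins together.

## 1. The theorem

### Definitions

A *structure* $X$ is a real symmetric matrix indexed by a finite nonempty set of points. We identify a finite simple graph with its adjacency matrix. We write $G+H$ for the disjoint union of graphs, $G^c$ for the complement, and $J$ for the all-ones matrix.

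A *magic unitary* is a matrix of projections in a nonzero unital C\*-algebra whose rows and columns each sum to $1$. Entries in the same row or column are then orthogonal. Summing all entries shows that the matrix is square.

A *quantum isomorphism* between $X$ and $Y$ is a magic unitary $u$ with $Xu=uY$. Those with scalar entries are the ordinary isomorphisms. The quantum group $\operatorname{Qu}(X)$ is given by the universal C\*-algebra of a quantum automorphism $u$ of $X$, with $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$. Meunier uses its dense Hopf \*-algebra, which is equivalent [F]. Since $Ju=uJ$, we have $\operatorname{Qu}(X+cJ)=\operatorname{Qu}(X)$, and complementing two graphs does not change the quantum isomorphisms between them. Put $S_m^+=\operatorname{Qu}(K_m)$.

We use two standard operations on isomorphism classes of quantum groups.

* The *free product* $\Gamma*\Lambda$ [W] has as algebra the unital free product of the two algebras. Its fundamental matrix is the direct sum of the two fundamental matrices.
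* The *free wreath product* $\Gamma\wr S_m^+$ [Bi] is universally generated by $m$ copies $v^1,\dots,v^m$ of the fundamental matrix of $\Gamma$ and an $m\times m$ magic unitary $p$, where the entries of $v^i$ commute with row $i$ of $p$. Its fundamental matrix has blocks $p_{ij}v^i$.

Let $\operatorname{Jor}(\mathcal Q)$ be the closure of a class $\mathcal Q$ under these operations, and put $\mathcal J=\operatorname{Jor}(\{1\})$.

A *disjoint pair* is a pair of nontrivial automorphisms with disjoint supports. A class, or a single structure, may have the following properties.

* **(QI)** Quantum isomorphic members are isomorphic.
* **(SR)** Anything quantum isomorphic to a member is isomorphic to it (*superrigidity*).
* **(QA)** For each member $X$, $\operatorname{Qu}(X)$ is trivial if and only if $\operatorname{Aut}(X)$ is.
* **(SA)** For each member $X$, the algebra of $\operatorname{Qu}(X)$ is noncommutative if and only if $X$ has a disjoint pair.

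A class is *tractable* if it satisfies (QI), (QA) and (SA). For a class $\mathcal F$ of graphs, $\operatorname{co}(\mathcal F)$ is its closure under disjoint unions and complements, and $\mathcal F_{\rm conn}$ is the class of its connected members. The *cographs* are $\operatorname{co}(\{K_1\})$, and the *tree-cographs* are $\operatorname{co}(\text{trees})$.

**Theorem** (Meunier [M]).

**A.** If $\mathcal F$ is superrigid, so is $\operatorname{co}(\mathcal F)$.

**B.** Let $\mathcal F$ satisfy (QI) and be closed under complements and connected components. Then $\operatorname{co}(\mathcal F)$ satisfies (QI), and it inherits each of (QA) and (SA) from $\mathcal F$. Moreover $\operatorname{Qu}(\operatorname{co}(\mathcal F))\subseteq\operatorname{Jor}(\operatorname{Qu}(\mathcal F_{\rm conn}))$, with equality if $K_1\in\mathcal F$.

**C.** Trees, forests, cographs and tree-cographs are tractable and superrigid. For each of these four classes, the quantum automorphism groups are exactly the members of $\mathcal J$.

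**D.** Let $\mathcal G_5$ be the class of graphs with at most five vertices. Then $\operatorname{co}(\mathcal G_5)$ is tractable and superrigid, and $\operatorname{Qu}(\operatorname{co}(\mathcal G_5))=\operatorname{Jor}(\operatorname{Qu}(\mathcal G_5))$.

The appendix of [M] on planar graphs is independent of this theorem and is not treated here.

### Previous proofs

Meunier develops the theory for sums of graphs, using Hall's marriage theorem and a generalised Schmidt criterion. He develops it again for rooted forests. He then transfers it to trees through the centre, subdividing the central edge when there is one.

The identity $\operatorname{Qu}(\text{trees})=\mathcal J$, the quantum Jordan theorem, was found independently by van Dobben de Bruyn, Kar, Roberson, Schmidt and Zeman [DKRSZ]. Theirs is the most direct earlier proof of that identity that I know. It also roots the tree at its centre, through a sequence of modifications of coloured graphs. It quotes the wreath product formula of [BB], and results on colour refinement and fractional isomorphism.

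The later extensions to block graphs [FMP] and outerplanar graphs [DFKRZ] also start from a centre. They use anchored graphs and free inhomogeneous wreath products, respectively.

### What is new

The contribution is the proof, which makes two simplifications.

1. **The reduction to rooted trees disappears.** One formula turns a tree into an ultrametric structure on the same points, with the same quantum isomorphisms (Section 4). We need no centre, no distinction between central and bicentral trees, no subdivision and no colour refinement.
2. **One induction serves every class.** Disjoint unions, joins and ultrametrics all split along a constant matrix entry. So each property is proved once (Section 3), with no separate theory of rooted forests. Hall's theorem and the generalised Schmidt criterion are not needed.

The same argument gives the main theorem of [FMP] on block graphs. Beyond the definitions above, no result on quantum groups is quoted. Part D uses the list of graphs on at most five vertices, as [M] does.

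Several ingredients are known, and we reprove them. Turning tree metrics into ultrametrics is the classical Farris transform [DHM]. Our point is that its eccentricity version needs no base point and so respects quantum isomorphisms. Splitting along a value goes back to the theory of symbolic ultrametrics [BD]. The change of generators in Lemma 3(b) is Bichon's [Bi, BB].

## 2. Elementary facts

Given a magic unitary $u$, call the pairs $(x,x')$ and $(y,y')$ *linked* if $u_{xy}u_{x'y'}\neq0$. Since rows and columns sum to $1$, every pair on either side is linked to some pair on the other. For linked pairs, $x=x'$ if and only if $y=y'$.

**Lemma 1** (cf. [Ba, Fu]). *We have $Xu=uY$ if and only if $X_{xx'}=Y_{yy'}$ for all linked pairs. For a quantum isomorphism of graphs, linked pairs have the same distance, finite or infinite.*

*Proof.* Orthogonality gives
$$u_{xy}\,(Xu-uY)_{xy'}\,u_{x'y'}=(X_{xx'}-Y_{yy'})\,u_{xy}u_{x'y'}.$$
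This proves one direction, and summing over $x'$ and $y$ proves the other. If $Gu=uH$, then $G^ku=uH^k$ for all $k$. The distance $d(x,x')$ is the least $k$ with $(G^k)_{xx'}\ne0$, so the second claim follows from the first. ∎

In particular, a structure quantum isomorphic to a (connected) graph is a (connected) graph. So (SR) means the same among graphs as among structures.

**Lemma 2.**

(a) *If $X$ has a disjoint pair, the algebra of $\operatorname{Qu}(X)$ is noncommutative.*

(b) *(SA) implies (QA).*

(c) *Magic unitaries of size at most $3$, and quantum automorphisms of $C_5$, have commuting entries.*

Part (a) is Schmidt's criterion [S2]. The argument for (c) follows [S1] and [LMR].

*Proof.* (a) Let $\sigma,\tau$ be the permutation matrices of a disjoint pair, and let $p,q$ be noncommuting projections. Then $I+p(\sigma-I)+q(\tau-I)$ is a magic unitary commuting with $X$, and $p$ and $q$ are among its entries.

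(b) The characters of the algebra of $\operatorname{Qu}(X)$ correspond to the automorphisms of $X$. So if $\operatorname{Qu}(X)$ is trivial, $\operatorname{Aut}(X)$ is too. If $\operatorname{Aut}(X)$ is trivial and (SA) holds, the algebra is commutative with one character, so it is $\mathbb C$.

(c) Let $u$ be a quantum automorphism of $K_m$ with $m\le3$, or of $C_5$. In these graphs, two distinct vertices have at most one common neighbour. Let $x\sim x'$, $y\sim y'$ and $w\ne y$. We claim that $u_{xy}u_{x'y'}u_{xw}=0$. If $w\not\sim y'$, this follows from Lemma 1. Otherwise $y'$ is the only common neighbour of $y$ and $w$, so by Lemma 1 the product equals $u_{xy}\big(\sum_z u_{x'z}\big)u_{xw}=0$.

Summing over $w$ gives $u_{xy}u_{x'y'}=u_{xy}u_{x'y'}u_{xy}$. This element is self-adjoint, so the two entries commute. For two non-edges of $C_5$, use $C_5^c\cong C_5$. All other products of two distinct entries vanish. ∎

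## 3. Splitting a structure

Fix $c\in\mathbb R$, and join distinct points $x,x'$ of $X$ whenever $X_{xx'}\neq c$. The restrictions of $X$ to the components of this auxiliary graph are the *$c$-parts* of $X$. Every entry between two different parts equals $c$. For a graph, the $0$-parts are its components, and the $1$-parts are the complements of the components of its complement.

**Lemma 3.** *Let $X$ and $Y$ have $c$-parts $X_i$ and $Y_j$. Assume:*

> (H) *If $X_i$ and $Y_j$ are quantum isomorphic, then they are isomorphic.*

(a) *If $X$ and $Y$ are quantum isomorphic, then they are isomorphic.*

*Now let $Y=X$. Let $Z_1,\dots,Z_r$ be the isomorphism types of the parts, with multiplicities $m_1,\dots,m_r$.*

(b) $\operatorname{Qu}(X)\cong\big(\operatorname{Qu}(Z_1)\wr S^+_{m_1}\big)*\dots*\big(\operatorname{Qu}(Z_r)\wr S^+_{m_r}\big)$.

(c) *If all the parts satisfy (QA), so does $X$. The same holds for (SA).*

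*Proof.* Let $u$ be a quantum isomorphism between $X$ and $Y$, and let $u^{ij}$ be its block on $X_i\times Y_j$. Let $E$ and $F$ be the $0/1$ matrices of the relation "in the same part" on $X$ and on $Y$. By Lemma 1, $u$ is a quantum isomorphism of the auxiliary graphs. Linked pairs have equal distances in those graphs, so $Eu=uF$.

This equation says that every column sum of $u^{ij}$ equals every row sum of $u^{ij}$. Call the common value $p_{ij}$. Then $p=(p_{ij})$ is a magic unitary. If $p_{ij}\ne0$, then $u^{ij}$ is a magic unitary in the corner algebra with unit $p_{ij}$, and $X_iu^{ij}=u^{ij}Y_j$ by Lemma 1. Hence (H) gives
$$p_{ij}=0\ \text{ and }\ u^{ij}=0\qquad\text{unless } X_i\cong Y_j .$$

(a) Fix a type $Z$, and sum $p_{ij}$ over all $i,j$ with $X_i\cong Z\cong Y_j$. Summing by rows gives the multiplicity of $Z$ in $X$. Summing by columns gives its multiplicity in $Y$. These agree for every $Z$, so $X\cong Y$.

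(b) Identify each part with its type. Given $u$, put $v^i=\sum_j u^{ij}$, summed over the $j$ with $X_j=X_i$. This matrix commutes with $X_i$, its entries are projections, and its rows and columns sum to $\sum_jp_{ij}=1$. So it is a quantum automorphism of $X_i$.

Let $X_j=X_i$. Both $v^i_{ab}$ and $p_{ij}$ are sums of entries from row $(i,a)$ of $u$, and their only common term is $u^{ij}_{ab}$. Therefore
$$p_{ij}v^i=u^{ij}=v^ip_{ij}.$$
Thus $(p,(v^i))$ satisfies the defining relations of the right side of (b).

Conversely, let $(p,(v^i))$ satisfy those relations. Put $u^{ij}=p_{ij}v^i$ if $X_i=X_j$, and $u^{ij}=0$ otherwise. The entries of $u^{ij}$ are projections, and its rows and columns sum to $p_{ij}$. So $u$ is a magic unitary, and $\sum_ju^{ij}=v^i$. It commutes with the block diagonal matrix $X-cJ$, and hence with $X$.

The two substitutions are mutually inverse, so they identify the universal algebras. They match the fundamental matrices, and hence the coproducts.

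(c) An automorphism of one part, or an exchange of two isomorphic parts, extends by the identity to an automorphism of $X$. So if $\operatorname{Aut}(X)$ is trivial, every $\operatorname{Aut}(Z_t)$ is trivial and every $m_t=1$. Now (b) gives (QA).

For (SA), by Lemma 2(a) it suffices to assume that $X$ has no disjoint pair and prove commutativity. The parts satisfy (QA) by Lemma 2(b).

* Suppose some part $X_i$ has a nontrivial automorphism. Then the other parts have none, and all parts are pairwise non-isomorphic. So $\operatorname{Qu}(X)\cong\operatorname{Qu}(X_i)$. Its algebra is commutative because $X_i$ has no disjoint pair.
* Otherwise $\operatorname{Qu}(X)\cong S^+_{m_1}*\dots*S^+_{m_r}$. There are no two disjoint exchanges, so at most one $m_t$ exceeds $1$, and it is at most $3$. Apply Lemma 2(c). ∎

Call $X$ *prime* if it has only one $c$-part for every $c$. A graph is prime exactly when it and its complement are both connected.

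**Proposition 4.** *Let $\mathcal C$ be a class of structures closed under taking $c$-parts for all $c$. Let $\mathcal P$ be the class of its prime members.*

(a) *If $\mathcal P$ satisfies (SR), so does $\mathcal C$.*

(b) *If $\mathcal P$ satisfies (QI), so does $\mathcal C$. In that case $\operatorname{Qu}(\mathcal C)\subseteq\operatorname{Jor}(\operatorname{Qu}(\mathcal P))$, and $\mathcal C$ inherits each of (QA) and (SA) from $\mathcal P$.*

*Proof.* Induct on the number of points. Let $X\in\mathcal C$ be quantum isomorphic to $Y$, where $Y\in\mathcal C$ in case (b). By the hypothesis on $\mathcal P$, and by symmetry in case (b), we may assume that $X$ has at least two $c$-parts for some $c$. These are smaller than $X$, so induction gives (H). Then Lemma 3(a) gives $X\cong Y$.

Once $\mathcal C$ satisfies (QI), (H) holds whenever $Y=X\in\mathcal C$. The other claims follow by the same induction from Lemma 3(b) and (c). ∎

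Call $X$ *ultrametric* if $X_{xz}\ge\min(X_{xy},X_{yz})$ for all $x,y,z$.

**Corollary 5.** *Ultrametric structures are tractable and superrigid, and their quantum automorphism groups lie in $\mathcal J$.*

*Proof.* The class is closed under restriction. Suppose $X$ has at least two points, and let $c$ be its least off-diagonal entry. Then "$x=y$ or $X_{xy}>c$" is an equivalence relation with at least two classes, and these are the $c$-parts. So the prime members are the one-point structures, for which all the claims are trivial. Apply Proposition 4. ∎

**Corollary 6.** *Let $\mathcal F$ be a class of graphs closed under complements and components, and let $\mathcal P$ be the class of its prime members. Then Proposition 4 applies to $\mathcal C=\operatorname{co}(\mathcal F)$ with this $\mathcal P$. If $K_1\in\mathcal F$ and $\mathcal P$ satisfies (QI), then*
$$\operatorname{Qu}(\mathcal C)=\operatorname{Jor}(\operatorname{Qu}(\mathcal D))\qquad\text{whenever }\mathcal P\subseteq\mathcal D\subseteq\mathcal C.$$

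*Proof.* The property "all components of $G$ and of $G^c$ lie in $\mathcal C$" holds on $\mathcal F$ and is preserved by complements. It is preserved by disjoint unions within $\mathcal C$, since the complement of a disjoint union is connected. So $\mathcal C$ is closed under taking parts. A member of $\mathcal C\setminus\mathcal F$ is a disjoint union or the complement of one, so it is not prime.

For the last claim, it remains to show that $\operatorname{Qu}(\mathcal C)$ is closed under the two operations. Take $G,H\in\mathcal C$. After complementing, we may assume that both are connected. Lemma 3(b) gives $\operatorname{Qu}(mG)\cong\operatorname{Qu}(G)\wr S_m^+$. If $G\not\cong H$, it also gives $\operatorname{Qu}(G+H)\cong\operatorname{Qu}(G)*\operatorname{Qu}(H)$.

If $G\cong H\cong K_1$, the free product is trivial. If $G\cong H\not\cong K_1$, first replace $H$ by $(H+K_1)^c$. This is a larger connected graph with the same quantum group. ∎

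## 4. Trees are ultrametric

For a connected graph $G$, define
$$e(x)=\max_w d(x,w),\qquad (M_G)_{xy}=e(x)+e(y)-d(x,y).$$

**Proposition 7.**

(a) *For connected graphs $G$ and $H$, the quantum isomorphisms between $G$ and $H$ are exactly those between $M_G$ and $M_H$. Hence $\operatorname{Qu}(G)=\operatorname{Qu}(M_G)$, and $G$ inherits each of (SR), (QA) and (SA) from $M_G$.*

(b) *If $G$ is a tree, then $M_G$ is ultrametric.*

*Proof.* (a) Suppose $Gu=uH$ and $u_{xy}\ne0$. Choose $x'$ with $d(x,x')=e(x)$. Since $u_{xy}=\sum_{y'}u_{xy}u_{x'y'}$, the pair $(x,x')$ is linked to some $(y,y')$. So $e(x)\le e(y)$ by Lemma 1, and $e(x)=e(y)$ by symmetry (as also observed in [M]). Linked pairs therefore have equal entries in $M_G$ and $M_H$, and $M_Gu=uM_H$.

Conversely, suppose $M_Gu=uM_H$. If $(x,x')$ is linked to $(y,y')$, then $(x,x)$ is linked to $(y,y)$, and $(x',x')$ to $(y',y')$. In either graph,
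$$d(x,x')=\tfrac12(M_{xx}+M_{x'x'})-M_{xx'}.$$
So linked pairs have equal distances, and $Gu=uH$.

This equivalence includes ordinary isomorphisms. The last sentence of (a) follows, since anything quantum isomorphic to $G$ is a connected graph.

(b) Trees satisfy the *four-point condition*
$$d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}.$$
We recall why. An edge contributes equally to the three sums unless it separates the four points into two pairs. In that case it contributes $0$ to the sum for that pairing and $2$ to the other two. All such edges give the same pairing, because for any two edges, one side of the first lies within one side of the second. So two of the sums are equal and the third is no larger.

Now choose $w$ with $d(y,w)=e(y)$. The four-point condition gives
$$d(x,z)+e(y)\le\max\{d(x,y)+e(z),\ d(y,z)+e(x)\}.$$
Subtracting both sides from $e(x)+e(y)+e(z)$ gives $M_{xz}\ge\min(M_{xy},M_{yz})$. ∎

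By Corollary 5, **trees are tractable and superrigid, and their quantum automorphism groups lie in $\mathcal J$.** It remains to construct examples.

**Proposition 8.** *Every member of $\mathcal J$ is the quantum automorphism group of a tree.*

*Proof.* For a rooted tree $T$, let $(R_T)_{xy}$ be the depth of the last common ancestor of $x$ and $y$. Put $Q(T)=\operatorname{Qu}(R_T)$. The structure $R_T$ is ultrametric, because the ancestors of a vertex form a chain.

Let $[T_1,\dots,T_k]$ be obtained by joining a new root to the roots of the $T_i$. The $0$-parts of its matrix $R$ are the one-point structure $(0)$ and the structures $R_{T_i}+J$, whose entries are positive. Corollary 5 gives (H), so Lemma 3(b) yields:

* $Q([T,\dots,T])\cong Q(T)\wr S_m^+$ for $m$ copies of $T$;
* $Q([T_1,\dots,T_k])\cong Q(T_1)*\dots*Q(T_k)$ if the $T_i$ have distinct sizes.

Replacing $T$ by $[T]$ changes its size but not $Q(T)$. So, starting from one vertex, we obtain every member of $\mathcal J$ as some $Q(T)$.

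Given $T$, let $h=|T|+2$. Let $L_k$ be the path on $k$ vertices rooted at an end, and put
$$T'=[\,T,\ L_h,\ [L_{h-1},L_1]\,].$$
The three branches have distinct sizes, and the last two have trivial $Q$. So $Q(T')\cong Q(T)$. The maximum depth $h$ is attained in two different branches, so $e(x)=\operatorname{depth}(x)+h$ for every $x$. Hence $M_{T'}=2R_{T'}+2hJ$, and Proposition 7(a) gives $\operatorname{Qu}(T')\cong Q(T)$. ∎

## 5. Proof of the theorem

**A.** Superrigidity is preserved by complements. It also passes to components. Indeed, suppose $C+D$ is superrigid and $u$ is a quantum isomorphism between $C$ and $C'$. Then $u\oplus I$ is one between $C+D$ and $C'+D$. So $C+D\cong C'+D$, and cancelling components gives $C\cong C'$.

Thus a disjoint union of superrigid graphs has superrigid components. It is superrigid by Lemma 3(a) with $c=0$.

**B.** This is Corollary 6, since $\mathcal P\subseteq\mathcal F_{\rm conn}$.

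**C.** For cographs, apply Corollary 6 to $\{K_1\}$. For tree-cographs, apply it to the class of forests and their complements. This class is closed under induced subgraphs, and its prime members are trees or complements of trees. By Section 4, tree-cographs are therefore tractable and superrigid, with quantum groups in $\mathcal J$. These statements pass to the subclasses of forests and trees. Proposition 8 shows that every member of $\mathcal J$ occurs in all three classes.

**D.** By Corollary 6 and Lemma 2(b), it suffices to check (SR) and (SA) for the prime graphs on at most five vertices. Up to complement, those that are not trees are $C_5$, the bull and the pan [RW].

The cycle $C_5$ satisfies (SA) by Lemma 2(a) and (c). Any graph quantum isomorphic to it has five vertices and is $2$-regular, by Lemma 1 applied to the diagonals of the squared adjacency matrices. So $C_5$ is superrigid.

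For the other two graphs, compute $M_G$.

* The bull is a triangle $abt$ with pendant edges $aa'$ and $bb'$. The vertices $a',b'$ have eccentricity $3$, and the others have eccentricity $2$. The $3$-parts of $M_G$ are $\{a,a'\}$, $\{b,b'\}$ and $\{t\}$.
* The pan is a $4$-cycle $abts$ with a pendant edge $aa'$. The vertices $a',t$ have eccentricity $3$, and the others have eccentricity $2$. The $3$-parts of $M_G$ are $\{a,a'\}$ and $\{b,t,s\}$.

Structures with at most three points satisfy (SA) by Lemma 2(a) and (c). They also satisfy (SR): a quantum isomorphism of this size has commuting entries, so a character turns it into an isomorphism. Lemma 3 and Proposition 7(a) finish the proof. ∎

**Remark (block graphs).** Proposition 7(b) uses only the four-point condition. By Howorka [H], this condition holds in every connected graph whose blocks are complete. Block graphs are closed under induced subgraphs and include all trees. So the proof of C applies word for word: block graphs, and their closure under disjoint unions and complements, are tractable and superrigid, and their quantum automorphism groups are exactly the members of $\mathcal J$. This recovers Theorems A and B of [FMP].
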